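\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Shape-Independent Limits to Strong Coupling in Cavity QED with Dielectric Resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coupling of one atom to one photon is examined for dielectric resonators of arbitrary shape. For an atom at least a distance $d$ from material of index at most $n$, we prove that the mode volume obeys $V\geq\frac12R^{3}(d/R)^{s_{+}}$ whenever $d\leq R=\lambda_{0}/(2\pi n)$, with an explicit exponent $s_{+}(n)$. We also prove that a high-$Q$ resonator containing a double cone reaches $V\propto d^{s_{-}}$, and that this cone, whose half-angle is near $55^{\circ}$, has the strongest field singularity of all conical structures. For fused silica and the Cesium $D_{2}$ line, $s_{+}=0.60$ and $s_{-}=0.57$, whereas earlier shape-independent limits allow the exponent $3$. The same exponents govern the saturation photon number, $n_{0}$, and the critical atom number, $N_{0}$, and a single resonator reduces both together. In two dimensions our upper and lower exponents coincide at $2-(8/\pi)\arctan(1/n)$, which answers an open question about the ultimate scaling of dielectric mode volumes.
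\end{abstract}

\maketitle

\section{Introduction}

Strong coupling in cavity quantum electrodynamics (cavity QED) is measured by the saturation photon number, $n_{0}=\gamma_{\bot}^{2}/(2g^{2})$, and the critical atom number, $N_{0}=2\kappa\gamma_{\bot}/g^{2}$. Here $g$ is the atom-photon coupling rate, and $\kappa$ and $\gamma_{\bot}$ are the decay rates of the cavity field and the atomic dipole. Buck and Kimble \cite{buck} asked how small these numbers can be for an atom outside a dielectric microsphere. For Cesium and fused silica they found the minima $n_{0}=6.06\times10^{-6}$ and $N_{0}=9.00\times10^{-6}$, which occur at different radii.

Later work improved on these values by changing the shape. Toroids are predicted to reach $N_{0}\approx2\times10^{-7}$ \cite{spillane}, and concentric shells suppress radiation from a small core \cite{xu}. Slots, bowties and conical tips give mode volumes that keep falling as the distance $d$ from the emitter to the dielectric is reduced \cite{robinson,hu,choi,mao}. Numerical optimization in three dimensions combines such tips with shells \cite{christiansen}. For the planar bowtie, the power of $d$ has recently been identified with that of an electrostatic singularity \cite{bille}.

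Limits that hold for every shape lie far from these designs. Bounds on the local density of states grow as $d^{-3}$ \cite{miller2016,shim,chao}, which allows a mode volume proportional to $d^{3}$. In two dimensions, numerical duality bounds on the mode area scale as $d^{2}$ \cite{zhao}. For permittivity $12$, tips were reported to give roughly $d^{1}$ and inverse designs roughly $d^{1.4}$ \cite{zhao,miller2023}. A recent review lists the true scaling as a key open question \cite{tutorial}.

In this paper we extend the optimization of Ref.~\cite{buck} from the radius of a sphere to all dielectric structures. We determine the best exponent exactly in two dimensions, and to within $0.03$ for fused silica in three. Our starting point is the sharp energy estimate of Piccinini and Spagnolo for static potentials in the plane \cite{ps}. The new steps are a sharp inequality on the sphere, a monotonic quantity that is nearly sharp in three dimensions, and the passage from statics to the full Maxwell equations with an explicit constant. We then show that the exponent of the best cone is reached at high $Q$. The formulas are derived for any index $n$ and afterwards evaluated for Cesium and fused silica.

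\section{Modes of a Dielectric Cone}\label{cone}

Throughout, the medium is nonmagnetic, with a real scalar permittivity that is arbitrary apart from the condition $1\leq\varepsilon(\vec r)\leq n^{2}$, where $n>1$. We first consider conical structures, for which $\varepsilon$ depends only on direction. Their static potentials are sums of terms $r^{\mu}\varphi$ with
\begin{equation}
-\nabla_{\Omega}\cdot(\varepsilon\nabla_{\Omega}\varphi)=\mu(\mu+1)\varepsilon\varphi ,
\label{angular}
\end{equation}
where $\nabla_{\Omega}$ is the gradient on the unit sphere \cite{meixner}. The field varies as $r^{\mu-1}$, so we seek the structure with the smallest positive $\mu$.

For $\Lambda>0$ define
\begin{equation}
h(y)=\max_{1\leq\varepsilon\leq n^{2}}\left(\frac{y^{2}}{\varepsilon}+\Lambda\varepsilon\right).
\label{h}
\end{equation}
The maximum occurs at $\varepsilon=n^{2}$ for $0\leq y<n\sqrt{\Lambda}$, and at $\varepsilon=1$ for larger $y$. Let $y(\theta)$ solve
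\begin{equation}
(y\sin\theta)'=h(y)\sin\theta,\qquad y(0)=0 .
\label{riccati}
\end{equation}
This function is increasing, because $y'(0)>0$ and $y''=[h'(y)-\cot\theta]y'+y/\sin^{2}\theta$. The angle at which it diverges decreases continuously and strictly with $\Lambda$. For small $\Lambda$ there is no divergence up to $\pi/2$, while for $\Lambda=2$ comparison with $\tan\theta$ gives a divergence before $\pi/2$. We fix
\begin{equation}
\Lambda=\nu(\nu+1),\qquad 0<\nu<1,
\end{equation}
as the unique value for which $y$ diverges at $\pi/2$.

Let $y(\theta_{c})=n\sqrt{\Lambda}$, and consider the double cone with $\varepsilon=n^{2}$ within the angle $\theta_{c}$ of either pole and vacuum elsewhere. The substitution $y=-\varepsilon\varphi'/\varphi$ turns Eq.~\ref{riccati} into Eq.~\ref{angular} with $\mu=\nu$. The resulting $\varphi$ is positive on the upper hemisphere and is continued as an odd function across the equator, where $\varphi'\neq0$. In terms of Legendre functions, $\nu$ and $\theta_{c}$ are determined by
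\begin{align}
-\partial_{\theta}\ln P_{\nu}(\cos\theta)\big|_{\theta_{c}}&=\sqrt{\Lambda}/n,\label{match1}\\
-\partial_{\theta}\ln\left[P_{\nu}(\cos\theta)-P_{\nu}(-\cos\theta)\right]\big|_{\theta_{c}}&=n\sqrt{\Lambda}.\label{match2}
\end{align}

No conical structure, symmetric or not, has a smaller exponent. Indeed, for every admissible $\varepsilon$ and every real $f$ with a square-integrable gradient,
\begin{equation}
\oint\varepsilon|\nabla_{\Omega}f|^{2}\geq\Lambda\min_{c}\oint\varepsilon(f-c)^{2},
\label{poincare}
\end{equation}
where $\oint$ is the integral over solid angle.

We prove this with a level-set argument of the kind used for Faber-Krahn inequalities \cite{daners}. Suppose first that $f\geq0$ and that the set $f>0$ has solid angle less than $2\pi$. Let $\vartheta(\tau)$ be the angular radius of the cap with the same area as the set $f>\tau$, and put $Y=y(\vartheta(f))$. Completing a square and using Eq.~\ref{h} gives, at each point,
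\begin{equation}
\varepsilon|\nabla_{\Omega}f|^{2}-\Lambda\varepsilon f^{2}\geq2Yf|\nabla_{\Omega}f|-h(Y)f^{2}.
\label{pointwise}
\end{equation}
By the isoperimetric inequality, the curve $f=\tau$ has length at least $2\pi\sin\vartheta(\tau)$. The coarea formula and Eq.~\ref{riccati} then yield
\begin{align}
\oint2Yf|\nabla_{\Omega}f|&\geq2\pi\int_{0}^{\infty}2\tau\,y(\vartheta)\sin\vartheta\,{\rm d}\tau\nonumber\\
&=2\pi\int_{0}^{\pi/2}h(y(\theta))f_{*}^{2}(\theta)\sin\theta\,{\rm d}\theta\nonumber\\
&\geq\oint h(Y)f^{2}.
\end{align}
Here $f_{*}$ is the rearrangement of $f$ as a decreasing function of $\theta$. The last step uses $\vartheta(f_{*}(\theta))\leq\theta$ and the fact that $h(y(\theta))$ increases. Hence the left side of Eq.~\ref{pointwise} has a nonnegative integral.

If the set $f>0$ has solid angle exactly $2\pi$, we apply this result to $\max(f-\tau,0)$ and let $\tau\to0$. For a general $f$ with median $m$, we apply it to the positive and negative parts of $f-m$ and add. This proves Eq.~\ref{poincare}.

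\section{Electromagnetic Mode Volume}\label{volume}

We now drop the restriction to cones. The atom is at the origin, $B_{\rho}$ is the ball of radius $\rho$ around it, with volume $|B_{\rho}|$, and $\varepsilon=1$ in $B_{d}$. A mode satisfies
\begin{equation}
\nabla\times\vec E=ik\vec H,\qquad\nabla\times\vec H=-ik\varepsilon\vec E,
\label{maxwell}
\end{equation}
where $|k|=2\pi/\lambda_{0}$ and $k$ may be complex to allow for leakage. The mode volume referred to the atom is
\begin{equation}
V=\frac{U^{2}}{|\vec E(0)|^{2}},\qquad U^{2}=\int_{V_{Q}}\varepsilon|\vec E|^{2}\,{\rm d}^{3}r .
\end{equation}
This is the ratio $V_{\vec P}/|\vec\Psi|^{2}$ of Ref.~\cite{buck}. The quantization volume $V_{Q}$ is only required to contain $B_{2\lambda_{0}}$. Lengths are measured in units of $R=\lambda_{0}/(2\pi n)$, so that $\tilde V=V/R^{3}$ and $\tilde d=d/R$.

Our main result is that every mode of every structure obeys
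\begin{equation}
\tilde V\geq\tfrac12\,\tilde d^{\,s_{+}}\qquad(\tilde d\leq1),
\label{main}
\end{equation}
where
\begin{equation}
s_{+}=3-\sqrt{4\Lambda+1-\delta^{2}},\qquad\delta=\frac{n^{2}-1}{n^{2}+1}.
\label{splus}
\end{equation}
Section~\ref{strong} shows that the exponent
\begin{equation}
s_{-}=2-2\nu=3-\sqrt{4\Lambda+1}
\label{sminus}
\end{equation}
can be attained. The two exponents differ only at second order in the contrast $\delta$. Values are listed in Table~\ref{table}.

\begin{table}[tb]
\caption{\label{table}The optimal double cone and the exponents of $d$ in the mode volume. In three dimensions $s_{-}$ is attained and $s_{+}$ cannot be exceeded. The exact exponent in two dimensions is $s_{2}$ (Eq.~\ref{s2}). Earlier bounds allow the exponents $3$ and $2$, respectively.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$&$\theta_{c}$&$\Lambda$&$s_{-}$&$s_{+}$&$s_{2}$\\ \hline
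1.45246&$55.1^{\circ}$&1.23&0.57&0.60&0.46\\
2.00&$55.3^{\circ}$&0.743&1.01&1.10&0.82\\
3.00&$55.5^{\circ}$&0.365&1.43&1.65&1.18\\
$\sqrt{12}$&$55.5^{\circ}$&0.280&1.54&1.82&1.28
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Static Fields}

Write $\|\vec F\|_{\rho}^{2}=\int_{B_{\rho}}\varepsilon|\vec F|^{2}\,{\rm d}^{3}r$. We first show that any finite-energy solution of $\nabla\cdot(\varepsilon\nabla u)=0$ in $B_{\rho}$, with $\rho\leq R$ and $d\leq R$, satisfies
\begin{equation}
|\nabla u(0)|^{2}\leq\tilde d^{\,-s_{+}}\frac{\|\nabla u\|_{\rho}^{2}}{|B_{\rho}|}.
\label{static}
\end{equation}
For $\rho\leq d$ this follows from the mean-value property of harmonic functions, so let $\rho>d$. We may take $u$ real.

On the sphere of radius $r$, put $v=r\partial_{r}u$. Let $f_{\varepsilon}$ be $u$ minus its $\varepsilon$-weighted average, and let $f_{1}$ be $u$ minus its ordinary average. For almost every $r$, Gauss's theorem gives $\oint\varepsilon v=0$ and $\|\nabla u\|_{r}^{2}=r\oint\varepsilon f_{\varepsilon}v$. We add a surface term to the energy,
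\begin{equation}
\Phi(r)=\|\nabla u\|_{r}^{2}+\frac{wr}{2}\oint f_{1}^{2},\qquad w=\frac{2n^{2}}{n^{2}+1}.
\end{equation}
This choice of $w$ makes $|1-w/\varepsilon|\leq\delta$ everywhere. With $\sigma=3-s_{+}$, differentiation gives
\begin{align}
\Phi'-\frac{\sigma\Phi}{r}=\oint\Big[&\varepsilon v^{2}-(\sigma\varepsilon f_{\varepsilon}-wf_{1})v\nonumber\\
&+\varepsilon|\nabla_{\Omega}u|^{2}-\frac{\sigma-1}{2}wf_{1}^{2}\Big].
\end{align}
The terms containing $v$ are at least $-(\sigma\varepsilon f_{\varepsilon}-wf_{1})^{2}/(4\varepsilon)$. Using Eq.~\ref{poincare} and $\oint f_{\varepsilon}f_{1}=\oint f_{1}^{2}$, we obtain
\begin{align}
\Phi'-\frac{\sigma\Phi}{r}\geq{}&\Big(\Lambda-\frac{\sigma^{2}}{4}\Big)\oint\varepsilon f_{\varepsilon}^{2}\nonumber\\
&+\frac14\oint\Big[1-\Big(1-\frac{w}{\varepsilon}\Big)^{2}\Big]\varepsilon f_{1}^{2}.
\end{align}
Since $\oint\varepsilon f_{1}^{2}\geq\oint\varepsilon f_{\varepsilon}^{2}$ and $\sigma^{2}=4\Lambda+1-\delta^{2}$, the right side is nonnegative. Thus $\Phi/r^{\sigma}$ never decreases, however the structure changes from one radius to the next.

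It remains to evaluate $\Phi$ at the two ends. In $B_{d}$ the potential is harmonic, and its $l=1$ part alone gives $\Phi(d)\geq(1+w/2)|B_{d}||\nabla u(0)|^{2}$. At $r=\rho$, let $u_{lm}$ be the spherical-harmonic coefficients of $u$. Dirichlet's principle gives
\begin{equation}
\|\nabla u\|_{\rho}^{2}\geq\rho\sum_{lm}l|u_{lm}|^{2}\geq\rho\oint f_{1}^{2},
\end{equation}
so that $\Phi(\rho)\leq(1+w/2)\|\nabla u\|_{\rho}^{2}$. Combining these with $\Phi(d)\leq(d/\rho)^{\sigma}\Phi(\rho)$ proves Eq.~\ref{static}.

\subsection{Retardation}\label{retardation}

No quasistatic approximation is needed to pass to Eq.~\ref{maxwell}. Introduce the vector potential in the Poincar\'e gauge,
\begin{equation}
\vec A(\vec r)=-ik\,\vec r\times\int_{0}^{1}t\,\vec H(t\vec r)\,{\rm d}t .
\label{gauge}
\end{equation}
It is smooth near the origin and vanishes there. Because $\nabla\times\vec A=ik\vec H$, the difference $\vec E-\vec A$ is a gradient. Let $\Pi$ be the orthogonal projection onto gradients in the norm $\|\cdot\|_{R}$. Then
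\begin{equation}
\vec E=\Pi\vec E+\vec A-\Pi\vec A .
\label{split}
\end{equation}
The projection leaves $\nabla\cdot(\varepsilon\vec F)$ unchanged for any $\vec F$. Hence $\Pi\vec E$ is a static field in $B_{R}$, and Eq.~\ref{static} applies to it.

To treat $\Pi\vec A$, write
\begin{equation}
\vec A=\int_{0}^{R}4\rho^{3}\vec A_{\rho}\,{\rm d}\rho,\qquad
\vec A_{\rho}=\begin{cases}\vec A/r^{4}&r>\rho,\\0&r<\rho.\end{cases}
\label{layers}
\end{equation}
Each $\Pi\vec A_{\rho}$ is static in $B_{\rho}$. The reflection $2\Pi-1$ preserves the norm, and $(2\Pi-1)\vec A_{\rho}=2\Pi\vec A_{\rho}$ in $B_{\rho}$, so $\|\Pi\vec A_{\rho}\|_{\rho}\leq\frac12\|\vec A_{\rho}\|_{R}$. Equation~\ref{static} and the Cauchy-Schwarz inequality now give
\begin{align}
|(\Pi\vec A)(0)|&\leq\tilde d^{\,-s_{+}/2}\int_{0}^{R}\frac{2\rho^{3}\|\vec A_{\rho}\|_{R}}{|B_{\rho}|^{1/2}}\,{\rm d}\rho\nonumber\\
&\leq\tilde d^{\,-s_{+}/2}\,\frac{R^{2}\|\vec A/r^{2}\|_{R}}{|B_{R}|^{1/2}},
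\end{align}
where we used $\int_{0}^{R}4\rho^{3}\|\vec A_{\rho}\|_{R}^{2}\,{\rm d}\rho=\|\vec A/r^{2}\|_{R}^{2}$. (Evaluation at the origin may be taken under the integral by averaging over shrinking balls and using dominated convergence.) From Eq.~\ref{split},
\begin{equation}
|\vec E(0)|\leq\frac{\|\vec E\|_{R}+R^{2}\|\vec A/r^{2}\|_{R}}{\tilde d^{\,s_{+}/2}\,|B_{R}|^{1/2}}.
\label{field}
\end{equation}

The second term is controlled by the magnetic field, which is much less singular than $\vec E$. Let $\|\cdot\|$ be the unweighted $L^{2}$ norm, with the region indicated where necessary. Rescaling $\vec r$ in Eq.~\ref{gauge} produces the factor $\int_{0}^{1}t^{1/2}{\rm d}t=2/3$. Since $n|k|R=1$,
\begin{equation}
R^{2}\|\vec A/r^{2}\|_{R}\leq\tfrac23R\,\|\vec H/r\|_{B_{R}}.
\label{AH}
\end{equation}
Let $\eta=\max(1-r/\lambda_{0},0)$, so that $\vec H/r=\eta\vec H/r+\vec H/\lambda_{0}$ in $B_{\lambda_{0}}$. A field of compact support obeys Hardy's inequality, $\|\vec F/r\|\leq2\|\nabla\vec F\|$, and the identity $\|\nabla\vec F\|^{2}=\|\nabla\times\vec F\|^{2}+\|\nabla\cdot\vec F\|^{2}$. We apply these to $\eta\vec H$, using $\nabla\cdot\vec H=0$ and $\|\eta\nabla\times\vec H\|\leq U/R$, and find
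\begin{equation}
\|\vec H/r\|_{B_{R}}\leq\frac{2U}{R}+\frac{3}{\lambda_{0}}\|\vec H\|_{B_{\lambda_{0}}}.
\label{hardy}
\end{equation}
Finally, let $\zeta$ equal one in $B_{\lambda_{0}}$ and fall linearly to zero at $r=2\lambda_{0}$. Integrating $\nabla\cdot(\zeta^{2}\vec E\times\vec H^{*})$ gives
\begin{equation}
\|\zeta\vec H\|^{2}\leq U^{2}+\frac{U}{\pi}\|\zeta\vec H\|,
\label{poynting}
\end{equation}
and therefore $\|\vec H\|_{B_{\lambda_{0}}}\leq1.2U$.

Because $R/\lambda_{0}<1/(2\pi)$, the right side of Eq.~\ref{AH} is at most $1.72U$. Equation~\ref{field} then gives $\tilde V\geq(4\pi/3)(2.72)^{-2}\tilde d^{\,s_{+}}$. The constant exceeds $0.56$, which proves Eq.~\ref{main}.

\subsection{Planar Structures}\label{planar}

In two dimensions, with $\vec E$ in the plane, the factors of $\sin\theta$ are absent from Eq.~\ref{riccati}. Direct integration then gives $\theta_{c}=\pi/4$ and the potential exponent $\nu_{2}=(4/\pi)\arctan(1/n)$. This is the right-angled bowtie \cite{bille}. The required static estimate is the theorem of Piccinini and Spagnolo \cite{ps}: for any $1\leq\varepsilon\leq n^{2}$ in the plane, $\|\nabla u\|_{r}^{2}/r^{2\nu_{2}}$ is nondecreasing. Equation~\ref{static} therefore holds for disks, with the exponent
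\begin{equation}
s_{2}=2-\frac{8}{\pi}\arctan\frac1n .
\label{s2}
\end{equation}

We repeat Section~\ref{retardation} with $3\rho^{2}$ and $r^{3}$ in place of $4\rho^{3}$ and $r^{4}$ in Eq.~\ref{layers}. For any $\vec F=\nabla u+\vec A$ with $\nabla\cdot(\varepsilon\vec F)=0$, where $\vec A$ is smooth near the origin and vanishes there, this gives
\begin{equation}
|\vec F(0)|\leq\frac{\|\vec F\|_{R}+R^{3/2}\|\vec A/r^{3/2}\|_{R}}{\tilde d^{\,s_{2}/2}\,(\pi R^{2})^{1/2}}.
\label{field2}
\end{equation}
For a mode, Eq.~\ref{gauge} gives $\|\vec A/r^{3/2}\|\leq\frac23|k|\,\|H/r^{1/2}\|$. On a disk, the norm of $f/r^{1/2}$ is bounded by those of $f$ and $\nabla f$ (Sobolev's inequality). Here $|\nabla H|=|k|\varepsilon|\vec E|$, and Eq.~\ref{poynting} still holds. The mode area is therefore at least $c(n)R^{2}\tilde d^{\,s_{2}}$, with $c(n)>0$ depending only on $n$.

The same exponent limits three-dimensional cavities etched straight through a slab. Suppose that $\varepsilon$ is independent of $z$ within $B_{R}$, and let $u$ be static in $B_{\rho}$, scaled so that $\rho=1$. We may assume $d<1/2$, since otherwise the mean-value property suffices. Every $z$ derivative of $u$ is again static. The interior energy (Caccioppoli) estimate then bounds each $\nabla\partial_{z}^{j}u$ in $B_{3/4}$ by a multiple of $\|\nabla u\|_{1}$. The same bound follows for $\nabla u$, $\partial_{z}^{2}u$ and $\nabla\partial_{z}^{2}u$ on the disk $z=0$, $r<1/2$. On this disk set
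\begin{equation}
\varepsilon\vec A=\vec r\int_{0}^{1}t\,(\varepsilon\partial_{z}^{2}u)(t\vec r)\,{\rm d}t .
\end{equation}
Then $\varepsilon(\nabla_{xy}u+\vec A)$ has zero divergence in the plane, and Eq.~\ref{field2} bounds $\nabla_{xy}u(0)$. The component $\partial_{z}u(0)$ is bounded by the local maximum estimate for elliptic equations \cite{gt}. Thus Eq.~\ref{static} holds with the exponent $s_{2}$ and an extra constant, and Section~\ref{retardation} gives
\begin{equation}
\tilde V\geq c(n)\,\tilde d^{\,s_{2}}
\label{slab}
\end{equation}
for every such slab.

\section{Losses in Dielectric Resonators}\label{losses}

A solid sphere loses its $Q$ to radiation as it is made smaller, and this is what separates the minima of $n_{0}$ and $N_{0}$ in Ref.~\cite{buck}. We next show that the double cone can be used without such a penalty. As in Ref.~\cite{spillane}, we retain the two intrinsic losses, radiation and bulk absorption, and treat the latter to first order.

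\subsection{Radiative Losses}\label{radiative}

A convenient host is a hollow sphere made of concentric shells, a geometry taken from Ref.~\cite{xu}. Its electric dipole mode has $H_{\phi}=\psi(x)\sin\theta/x$, where $x=kr$ and
\begin{equation}
\psi''+q^{2}\psi=0,\qquad q^{2}=\varepsilon-2/x^{2}.
\end{equation}
Both $\psi$ and $p=\psi'/\varepsilon$ are continuous. In the core $\psi=xj_{1}(x)$, so that $|\vec E(0)|=2/3$. We begin a shell of index $n$ at each extremum of $\psi$ and end it at the following zero. The first extremum is $\psi_{0}=1.0631$ at $x_{0}=2.7437$. Denote the zeros by $x_{1},x_{2},\dots$ and the values of $p$ there by $p_{j}$.

Within a layer $q$ increases, so $\psi^{2}+\psi'^{2}/q^{2}$ decreases. Consequently
\begin{equation}
p_{1}^{2}\leq\frac{\psi_{0}^{2}}{n^{2}},\qquad p_{j+1}^{2}\leq\frac{p_{j}^{2}}{n^{2}(1-2/x_{j}^{2})},
\label{decay}
\end{equation}
and the mode of the infinite stack is bound. Within a layer, $2\psi^{2}$ is the derivative of $\varepsilon xp^{2}+[x-2/(\varepsilon x)]\psi^{2}-\psi p$. When we sum over layers, the inner surface of each shell contributes a negative term and the outer surface contributes $(n^{2}-1)x_{j}p_{j}^{2}$. The electric and magnetic energies are equal, so
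\begin{equation}
V=\frac{6\pi}{k^{3}}\int_{0}^{\infty}\psi^{2}{\rm d}x\leq\frac{3\pi}{k^{3}}(n^{2}-1)\sum_{j\geq1}x_{j}p_{j}^{2}.
\label{onion}
\end{equation}
A stack that ends after $J$ shells radiates a power of order $p_{J}^{2}$. Hence $Q_{\rm rad}$ grows geometrically with $J$ while $V$ stays bounded.

Now take any finite axisymmetric host, with vacuum around the origin and a resonance $(k_{0},\vec E_{0})$ such that $\vec E_{0}(0)\neq0$. We require the resonance to be simple among axisymmetric TM fields. (In the layered sphere, an accidental coincidence with another multipole $l$ is removed by a tiny concentric shell of radius $a$, whose frequency shift scales as $a^{2l+1}$.) At the origin we insert the double cone of Section~\ref{cone}, cut off at radius $b$. Write $\chi=\varepsilon-1=\chi_{h}+\chi_{c}$ for host and cone, and let $V_{Q}$ be a ball enclosing both.

Resonances solve $\vec E={\cal G}_{k}\chi\vec E$ in $V_{Q}$, where the outgoing vacuum Green's operator is
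\begin{equation}
{\cal G}_{k}=-\Pi_{0}+{\cal K}_{k}.
\end{equation}
Here $\Pi_{0}$ extracts the longitudinal part of a field in free space. The remainder ${\cal K}_{k}$ is analytic in $k$ and gains two derivatives. It is therefore compact, and it maps square-integrable fields to fields that are H\"older continuous with exponent $1/2$. The static response $S=(1+\Pi_{0}\chi)^{-1}$ acts as
\begin{equation}
S\vec F=\vec F+\nabla u,\qquad\nabla\cdot(\varepsilon\nabla u)=-\nabla\cdot(\chi\vec F),
\label{response}
\end{equation}
with $\|\nabla u\|\leq\|\chi\vec F\|$. The resonance condition becomes
\begin{equation}
\vec E=S{\cal K}_{k}\chi\vec E .
\label{resonance}
\end{equation}

As $b\to0$, both $\chi_{c}$ and $S-S_{h}=-S\Pi_{0}\chi_{c}S_{h}$ tend to zero on every fixed field. Since ${\cal K}_{k}$ is compact, the operator in Eq.~\ref{resonance} converges in norm to that of the host, uniformly near $k_{0}$. A simple resonance of an analytic compact family persists under a perturbation of small norm, by the operator form of Rouch\'e's theorem \cite{gohberg}. There is thus a simple resonance with $k\to k_{0}$ and $\|\vec E-\vec E_{0}\|\to0$. For a sufficiently small but fixed $b$, the cone changes $Q_{\rm rad}$ and $U$ as little as we please.

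\subsection{Material Absorption}\label{absorption}

For a structure made of one material and vacuum,
\begin{equation}
Q^{-1}=Q_{\rm rad}^{-1}+\Gamma Q_{\rm bulk}^{-1},
\end{equation}
where $\Gamma\leq1$ is the fraction of the electric energy inside the material. References~\cite{buck,spillane} set $\Gamma=1$, so that $Q\leq Q_{\rm bulk}$. In general, $\vec E={\cal G}_{k}\chi\vec E$ implies
\begin{equation}
\Gamma\geq(n^{2}-1)^{-2}\|{\cal G}_{k}\|^{-2},
\end{equation}
where the operator norm is taken on $V_{Q}$. The quality factor of any structure inside a given $V_{Q}$ therefore has an upper bound that is independent of its shape and of $d$. Additional losses can only lower $Q$.

\section{The Strong Coupling Regime}\label{strong}

For a dipole aligned with the field, Ref.~\cite{buck} expresses the cavity QED parameters as
\begin{equation}
n_{0}=\frac{\beta}{4Q_{\rm atom}},\quad N_{0}=\frac{\beta}{Q},\quad g=\sqrt{\frac{2\pi c\gamma_{\bot}}{\beta\lambda_{0}}},
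\label{params}
\end{equation}
where $Q_{\rm atom}=\pi c/(\lambda_{0}\gamma_{\bot})$ and $\beta=8\pi^{2}V/(3\lambda_{0}^{3})$. Equation~\ref{main} states that every resonator has
\begin{equation}
\beta\geq\frac{\tilde d^{\,s_{+}}}{6\pi n^{3}}.
\label{beta}
\end{equation}

To approach this limit we must verify that the mode of Section~\ref{radiative} actually excites the singularity of the cone. In this calculation $r$ is measured from the apex. Near the apex, $\vec E$ is the static response (Eq.~\ref{response}) of the cone alone to the field
\begin{equation}
\vec F={\cal G}_{k}\chi_{h}\vec E+{\cal K}_{k}\chi_{c}\vec E .
\end{equation}
As $b\to0$, the first term converges smoothly to $\vec E_{0}$ near the apex, and $\|\chi_{c}\vec E\|\to0$. It follows that $\vec F(0)=F_{0}\hat z$ tends to $\vec E_{0}(0)\neq0$. It also follows that $|\vec F(\vec r)-\vec F(0)|\leq Cr^{1/2}$, where $C$ denotes constants independent of $b$.

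The response to the uniform field $\hat z$ has a total potential that is odd in $z$. By the maximum principle it is positive for $z>0$. Its projection on $\varphi$ is therefore positive, and by scaling it contains the term $c_{*}b^{1-\nu}r^{\nu}\varphi$, with $c_{*}>0$ independent of $b$.

We divide the remainder $\vec F-\vec F(0)$ among the shells $r_{j+1}<r<r_{j}$, where $r_{j}=2^{-j}b$. Shell $j$ induces a potential $u_{j}$ with $\|\nabla u_{j}\|\leq Cr_{j}^{2}$. For $r<r_{j+1}$ this potential is a sum of axisymmetric solutions $r^{\mu}\varphi_{\mu}$, which are orthogonal in energy. By Eq.~\ref{poincare} the first nonconstant term is $c_{j}r^{\nu}\varphi$, and all the others have $\mu>\nu$. Since $\|\nabla(r^{\nu}\varphi)\|_{\rho}\propto\rho^{\nu+1/2}$, we have $|c_{j}|\leq Cr_{j}^{3/2-\nu}$. The total coefficient of $r^{\nu}\varphi$ is thus
\begin{equation}
c_{\rm tot}=b^{1-\nu}\left[c_{*}F_{0}+O(b^{1/2})\right],
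\end{equation}
which is nonzero for small $b$. We fix such a $b$.

For each $j$, the ratio $\|\nabla(u_{j}-c_{j}r^{\nu}\varphi)\|_{\rho}/\rho^{\nu+1/2}$ tends to zero with $\rho$. For all $\rho\leq b$ it is bounded by $Cr_{j}^{3/2-\nu}$, which is summable in $j$. Therefore
\begin{equation}
\|\vec E-c_{\rm tot}\nabla(r^{\nu}\varphi)\|_{\rho}=o(\rho^{\nu+1/2}).
\label{asymptotic}
\end{equation}

Place the atom in the equatorial plane at $r=d/\cos\theta_{c}$, where its distance from the cone is $d$. Averaging Eq.~\ref{asymptotic} over the vacuum ball around the atom, and using the mean-value property, gives
\begin{equation}
|\vec E_{\rm atom}|=|c_{\rm tot}\varphi'(\tfrac{\pi}{2})|\left(\frac{d}{\cos\theta_{c}}\right)^{\nu-1}[1+o(1)].
\end{equation}
Neither $U$ nor $Q$ depends on where the atom sits, so $V$, $n_{0}$ and $N_{0}$ are all asymptotically proportional to $d^{\,s_{-}}$. A rescaling of the whole structure tunes the mode to the atom.

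The apex need not be perfectly sharp. Any change within a distance $\xi d$ of it leaves a residual $O[(\xi d)^{\nu+1/2}]$ in Eq.~\ref{resonance}, and a simple mode changes by the same order. The relative change of the field at the atom is then $O(\xi^{\nu+1/2})$, which is small for a small fixed $\xi$.

We combine this with Eq.~\ref{beta} and Section~\ref{absorption}. For a given material and a given $V_{Q}$ large enough to hold the host, the optimum over all shapes satisfies, as $d\to0$,
\begin{equation}
C_{1}\tilde d^{\,s_{+}}\leq\inf X\leq C_{2}\tilde d^{\,s_{-}}
\label{twosided}
\end{equation}
for each of $X=n_{0}$, $N_{0}$ and $\sqrt{n_{0}N_{0}}$. The positive constants are independent of $d$, and one resonator gives all three upper bounds.

The construction carries over to two dimensions, with a layered cylinder as host, the right-angled bowtie in place of the cone, and mirror symmetry in place of axial symmetry. Each norm loses a factor $r^{1/2}$, so the estimate for $c_{j}$ is unchanged. Together with Section~\ref{planar}, this shows that the smallest possible mode area lies between two constant multiples of $R^{2}\tilde d^{\,s_{2}}$.

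\section{Application to Cesium}\label{cesium}

For the $D_{2}$ line in fused silica we use the parameters of Ref.~\cite{buck}: $\lambda_{0}=852.359\,$nm, $n=1.45246$, $\gamma_{\bot}/(2\pi)=2.61\,$MHz, $Q_{\rm atom}=6.738\times10^{7}$ and $Q_{\rm bulk}=2.4\times10^{10}$. Then $R=93.4\,$nm and $g/(2\pi)=30.3\,{\rm GHz}/\sqrt{\beta}$.

Equations~\ref{match1} and \ref{match2} are solved by summing two short series. The first is $P_{\nu}(\cos\theta)=\sum_{j}a_{j}\sin^{2j}(\theta/2)$. The odd solution is $\sum_{m}b_{m}\cos^{m}\theta$ with $m$ odd. The coefficients obey
\begin{equation}
\frac{a_{j+1}}{a_{j}}=\frac{j(j+1)-\Lambda}{(j+1)^{2}},\quad
\frac{b_{m+2}}{b_{m}}=\frac{m(m+1)-\Lambda}{(m+1)(m+2)}.
\end{equation}
For $\Lambda=1.21$ and $1.24$, Eq.~\ref{match1} gives $\cos\theta_{c}=0.5677$ and $0.5762$. The left side of Eq.~\ref{match2} minus the right side is then $+0.030$ and $-0.024$. Hence $\Lambda\approx1.227$, $\theta_{c}\approx55.1^{\circ}$, $s_{-}\approx0.570$ and $s_{+}\approx0.596$. The other rows of Table~\ref{table} are found in the same way.

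For every silica structure and every $d\leq93\,$nm, Eq.~\ref{beta} now gives
\begin{equation}
n_{0}\geq6.4\times10^{-11}\,\tilde d^{\,0.60},\qquad\frac{g}{2\pi}\leq231\,{\rm GHz}\times\tilde d^{\,-0.30}.
\end{equation}
Whenever $Q\leq Q_{\rm bulk}$, it also gives $N_{0}\geq7.2\times10^{-13}\,\tilde d^{\,0.60}$. At $d=1\,$nm the mode volume must exceed $2.6\times10^{4}\,{\rm nm}^{3}$, more than $6000$ times the volume of the empty ball around the atom. Asymptotically, a tenfold reduction of $d$ is worth a factor of about $2$ in $g$, where a $d^{3}$ law would suggest a factor of $32$.

The layered sphere provides attainable numbers even before a cone is added. Its core has radius $372\,$nm. By Sturm comparison, the width of a layer lies between the values of $\pi/(2q)$ at its two ends, so $3.82<x_{1}<3.91$ and $x_{j+1}-x_{j}<2.81$. Equation~\ref{decay} then gives $p_{j}^{2}<0.54\times0.55^{j-1}$, and Eq.~\ref{onion} gives
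\begin{equation}
\beta<1.11\times0.54\left(\frac{3.91}{0.45}+\frac{2.81\times0.55}{0.45^{2}}\right)<10 .
\end{equation}
Fifty shells fit within a radius of $20\,\mu$m and make $p_{J}^{2}<2\times10^{-13}$, so radiation is negligible. One then has, simultaneously, $g/(2\pi)>9.5\,$GHz, $n_{0}<3.8\times10^{-8}$ and $N_{0}<4.2\times10^{-10}$.

\section{Comparing Spheres, Bowties and Cones}

The layered sphere has an $n_{0}$ at least $160$ times smaller than the microsphere minimum \cite{buck}. Its $N_{0}$ is more than $400$ times smaller than the toroid value obtained with the same loss mechanisms \cite{spillane}. Further gains are available at small $d$, and Eq.~\ref{twosided} gives their scaling.

In two dimensions the answer is complete up to a constant factor. For permittivity $12$ the exact exponent is $1.28$. The $d^{2}$ scaling of the duality bound \cite{zhao} is therefore unattainable, and the $d^{1.4}$ trend of inverse designs \cite{miller2023} cannot continue as $d\to0$. Reference~\cite{bille} found that the right angle is best among bowties. Our result shows that its exponent is best among all structures. By Eq.~\ref{slab}, no pattern etched straight through a slab can exceed that exponent either. Since $s_{-}>s_{2}$ for every entry of Table~\ref{table}, the double cone outperforms all such slabs by a factor that diverges as $d\to0$.

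In three dimensions we have not determined the exponent exactly, and we do not claim that the double cone is optimal among structures that are not conical. For silica the remaining interval changes $\tilde d^{\,s}$ by only about $13\%$ at $d=1\,$nm. The interval widens with $n$. At very large contrast, anisotropic media are known to produce much stronger static singularities in three dimensions than in two \cite{guerra}, so finely laminated structures are natural candidates for improving on the cone.

Our prefactors are also not sharp. At $d=R$ the bound of Eq.~\ref{beta} lies several hundred times below the estimate for the layered sphere, and numerical bounds may well be tighter at moderate $d$. We have treated a single resonance, the free-space value of $\gamma_{\bot}$, and a local permittivity, which ceases to be accurate at atomic distances. The attainable values omit surface scattering, mechanical supports, and the difficulty of holding an atom near a surface. Roughness and dielectric supports are themselves admissible structures, however, so Eq.~\ref{main} applies to a fabricated resonator just as it does to an ideal one.

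\end{document}
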